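\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\MN}{\overline{\mathcal M}_N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Dr}{Dr}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}

\newtheorem{mainthm}{Theorem}
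\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\setlist[enumerate]{noitemsep,label=(\alph*)}
\setlist[itemize]{noitemsep,label=$-$}

\title{Drinfeld isomorphisms and the compactification of twisted modular curves at primes dividing the level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Let $N\geq 3$ and let $G$ be the $N$-torsion of an elliptic curve over a scheme $S$. Studnia \cite{St} proved that the elliptic curves $F$ equipped with an isomorphism $G\simeq F[N]$ are classified by a smooth affine $S$-curve $Y_G(N)$. He left the following problem open \cite[\S 3.3, Remarks 3.8.15 and 3.9.11]{St}.

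\begin{question}
When $N$ is not invertible on $S$, does $Y_G(N)$ have a natural compactification? What do the added points classify?
\end{question}

Over a field of characteristic zero, the components of the compactification are the twists $X_E^{\alpha}(N)$ of $X(N)$, which govern congruences between elliptic curves \cite{KO}. As $E$ varies, they sweep out the modular diagonal quotient surfaces of Kani and Schanz \cite{KS}. Their integral models away from $N$ are given by \cite[Theorem 3]{St}. That theorem compactifies $Y_G(N)$ and its covers $Y_G(N,\Gamma_0(m))$ under three assumptions: $N$ is invertible, the base is regular and excellent, and every prime whose square divides $m$ is invertible. These models are used by Freitas and Mocanu \cite{FM} to study local points at places not dividing $N$. At places dividing $N$, the later article \cite{St2} works with the affine curves, and we know of no earlier compactification.

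\medskip

The usual method, normalizing the $j$-line, fails at such places. If $G$ is supersingular, then $j$ is locally constant on the special fibre of $Y_G(N)$, so normalization contracts this whole fibre. Studnia observes that a compactification must acquire new components. He suggests looking for a substitute for isomorphisms in the spirit of the Drinfeld level structures of \cite{KM}. Such substitutes often fail to be flat: see Wake \cite{Wa} and Guan \cite{Gu}.

We show that the following substitute works for every $N$ and over every base. A \emph{Drinfeld isomorphism} from $G$ to $F[N]$ is a finite locally free subgroup
\[\Gamma\subset G\times F[N]\]
of order $N^2$, on which the two Weil pairings agree, and whose two projections preserve the characteristic polynomials of functions. When $N$ is invertible, these subgroups are the graphs of the symplectic isomorphisms.

Call a finite locally free commutative $S$-group $G$ killed by $N$ \emph{admissible} if each geometric fibre is the $N$-torsion of an elliptic curve. For $N\geq3$, this just says that $Y_G(N)\to S$ is surjective. The Weil pairings on such a $G$ form a $(\Z/N\Z)^{\times}$-torsor $\Pol(G)$. Let $\cX_G(N)$ be the stack of triples $(F,\beta,\Gamma)$, where $F$ is a generalized elliptic curve whose singular fibres are $N$-gons, $\beta$ is a Weil pairing on $G$, and $\Gamma$ is a Drinfeld isomorphism from $(G,\beta)$ to $F[N]$. We write $\det(F,\beta,\Gamma)=\beta$.

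\begin{mainthm}\label{A}
(See Proposition \ref{flat} and Corollary \ref{smoothlocus}.) Let $N\geq1$ and let $G$ be an admissible group over an arbitrary scheme $S$. Then $\cX_G(N)$ is a Deligne--Mumford stack whose formation commutes with all base changes. The morphism
\[\det:\cX_G(N)\to\Pol(G)\]
is proper, flat and a local complete intersection, and its geometric fibres are connected and pure of dimension one. It is smooth exactly where $\Gamma$ is the graph of an isomorphism. In particular, for $N\geq3$, the curve $Y_G(N)$ is the complement of the cusps in the smooth locus.
\end{mainthm}

This is deduced from an analogue of the regularity theorem of Katz and Mazur \cite[Theorem 5.1.1]{KM}. It provides regular proper modular models over $\Z$, as stacks, of the modular diagonal quotient surfaces.

\begin{mainthm}\label{B}
(See Proposition \ref{regular}.) Let $\cZ(N)$ be the stack of quadruples $(E,F,\beta,\Gamma)$, where $E$ is a generalized elliptic curve whose singular fibres are $N$-gons and $(F,\beta,\Gamma)$ is a point of $\cX_{E[N]}(N)$. For every $N\geq 1$, this algebraic stack is regular, and it is proper and flat over $\Z$ of relative dimension two.
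\end{mainthm}

\noindent\textbf{Remarks:}
\begin{itemize}
\item No prime is excluded. Flatness over $\Z$ means that our equations cut out precisely the scheme-theoretic closure of the graphs.
\item The abelian surface $(E\times F)/\Gamma$ is classical when $\Gamma$ is a graph \cite{FK}. It links $\cZ(N)$ to Humbert surfaces, and thus to the \emph{difference divisors} on Rapoport--Zink spaces. For odd $p$, these divisors are regular by Terstiege \cite{Te} in the unitary case and by Zhu \cite{Zh} in the spinor case. Their results led us to expect Theorem \ref{B} and to use this surface in its proof, but we do not rely on them.
\item Regularity is a property of the universal family. We do not claim it for the model attached to one elliptic curve over $\Z_p$.
\end{itemize}

\medskip

We next determine the bad fibres. Let $k$ be an algebraically closed field of characteristic $p$, and write $N=p^nN'$ with $p\nmid N'$ and $n\geq1$. Let $E/k$ be an elliptic curve and let $\cX$ be a fibre of $\det$ on $\cX_{E[N]}(N)$. Forgetting the $p$-part of $\Gamma$ maps $\cX$ onto a smooth irreducible modular stack $\cB$ of full level $N'$.

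\begin{mainthm}\label{C}
(See Section \ref{sec:components}.)
\begin{enumerate}
\item If $E$ is ordinary, $\cX$ has exactly $n+1$ irreducible components $\cX_0,\dots,\cX_n$. The component $\cX_d$ has multiplicity $p^d\varphi(p^d)$. Above the ordinary elliptic curves, it is universally homeomorphic to the Igusa cover of $\cB$ of level $p^{n-d}$. There is one point above each supersingular point of $\cB$. All components pass through these points, and they are otherwise disjoint.
\item If $E$ is supersingular, one component $\cX_n$ maps bijectively onto $\cB$, and its multiplicity is $p^{2n-2}(p^2-1)$. The other components lie above the supersingular points of $\cB$.

The fibre above a supersingular $k$-point is a tree of unibranch rational curves with $n$ layers. Layer $r$ consists of $(p+1)p^{3r-3}$ curves, each of multiplicity $p^{2(n-r)}$ in $\cX$. The curves of the first layer pass through the point of $\cX_n$. A curve of layer $r<n$ has $p^2$ further points, through each of which pass $p$ curves of layer $r+1$. There are no other intersections.
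\end{enumerate}
\end{mainthm}

The affine lines found in \cite[Theorem 4]{St} are the curves of the last layer, with their points of attachment removed.

\medskip

Finally, we return from stacks to schemes. The next result gives the compactification of \cite[Theorem 3]{St} without any of its three assumptions.

\begin{mainthm}\label{D}
(See Propositions \ref{schemes} and \ref{degeneracy}.) Let $N\geq3$ and $m\geq1$ be coprime. To every admissible group $G$ over a scheme $S$ one can attach a flat projective $S$-scheme $X_G(N,\Gamma_0(m))$, compatibly with isomorphisms and with all base changes, such that:
\begin{itemize}
\item it contains $Y_G(N,\Gamma_0(m))$ as an open subscheme;
\item the morphisms $j$ and $\det$ extend to it, and the geometric fibres of $\det$ are connected and pure of dimension one;
\item the degeneracy maps extend to finite morphisms, and the Atkin--Lehner maps extend to automorphisms;
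\item it is the scheme of \cite[Theorem 3]{St} whenever that theorem applies.
\end{itemize}
\end{mainthm}

Since $E$ may degenerate in Theorem \ref{B}, places of bad reduction can also be included.

\begin{maincor}\label{E}
Let $E$ be an elliptic curve over a number field $K$, let $N\geq3$ and $\alpha\in(\Z/N\Z)^{\times}$. Then $X_E^{\alpha}(N)$ is the generic fibre of a canonical proper flat algebraic stack over $\OO_K$, which is a base change of an open and closed substack of $\cZ(N)$. At a place dividing $N$ where $E$ has good reduction, its geometric fibre is described by Theorem \ref{C}.
\end{maincor}

Section \ref{sec:def} sets up the moduli problem and classifies its geometric points. Section \ref{sec:reg} proves regularity and flatness. Section \ref{sec:fibres} constructs maps lowering the level and uses them to compute the fibres. Section \ref{sec:schemes} proves Theorem \ref{D}.

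\bigskip
\noindent\textbf{Notation}
\begin{itemize}
\item $\cM$ is the stack of elliptic curves, and $\MN$ is the stack of generalized elliptic curves whose singular geometric fibres are $N$-gons. By \cite[Theorem 3.1.6, \S3.3]{Ce}, $\MN$ is algebraic with finite diagonal, proper and smooth of relative dimension one over $\Z$. It contains $\cM$ as a dense open substack, and its coarse space is the $j$-line.
\item For $F$ in $\MN$, we write $F[N]$ for the $N$-torsion of the smooth locus. It is finite locally free of rank $N^2$. The standard $N$-gon has automorphism group $\mu_N\times\{\pm1\}$, where $\zeta$ multiplies the $i$-th component by $\zeta^i$ \cite[Lemma 2.1.6]{Ce}.
\item A point of $\MN$ is \emph{supersingular} if it is a supersingular elliptic curve in characteristic dividing $N$. A \emph{cusp} is a point where $F$ is singular.
\item $e_{E,M}$ is the Weil pairing on $E[M]$, and $e_E=e_{E,N}$. If $\phi:E\to E'$ is an isogeny of degree $c$, then \cite[\S\S20, 23]{Mu}
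\begin{align}
e_{E,cM}(x,y)&=e_{E',M}(\phi x,\phi y)&&\text{for }x,y\in\phi^{-1}(E'[M]),\label{w1}\\
e_{E,cM}(x,y)&=e_{E,M}(cx,y)&&\text{for }x\in E[cM],\ y\in E[M].\label{w2}
\end{align}
\item In characteristic $p$, $\Fr$ and $V$ are the relative Frobenius and the Verschiebung. For an elliptic curve $E$ over a perfect field, $E_d$ is defined by $E_d^{(p^d)}=E$, and $E[V^d]$ is the kernel of $V^d:E\to E_d$.
\item $k[\eps]$ is the ring of dual numbers, and $\varphi$ is Euler's function. By \emph{rigidity} we mean that a homomorphism of abelian schemes over an Artinian local ring is determined by its special fibre.
\end{itemize}

\section{Drinfeld isomorphisms}\label{sec:def}

\subsection{Full morphisms}

The following condition comes from \cite[(1.8), (1.13)]{KM}.

\begin{defi}
A morphism $f:Z'\to Z$ between finite locally free $T$-schemes of the same rank is \emph{full} if, for every $T$-scheme $T'$ and every $x\in\OO(Z_{T'})$, the functions $x$ and $f^*x$ have the same characteristic polynomial over $T'$.
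\end{defi}

\begin{lem}\label{full}
\begin{enumerate}
\item Fullness is represented by a closed subscheme of $T$ of finite presentation. In particular, if $T$ is reduced, it can be checked on geometric fibres.
\item Over an algebraically closed field $k$, a homomorphism between finite group schemes of the same order is full if and only if it is surjective on $k$-points.
\item Let $D_1,\dots,D_s\subset D$ be relative effective Cartier divisors on an elliptic curve over $T$. If $\coprod D_i\to D$ is full, then $D=\sum D_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Locally choose a basis $(x_i)$ of $\OO(Z)$. It is enough to equate the two characteristic polynomials of $\sum t_ix_i$, where the $t_i$ are indeterminates.

(b) If a point is missed, its idempotent violates the condition. Suppose that no point is missed, and let $r$ be the common order. By translation, the part of $Z'$ supported above any $z\in Z(k)$ has length $r/\#Z(k)$, as does $\OO_{Z,z}$. So both characteristic polynomials of $x=\sum t_ix_i$ equal $\prod_z(X-x(z))^{r/\#Z(k)}$.

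(c) By faithfully flat descent, we may assume that $T$ is local with algebraically closed residue field $k$. Put $\Delta=D+\sum D_i$. The algebra $\OO(\Delta_k)$ is a product of algebras $k[t]/(t^e)$, so it has one generator. By Nakayama's lemma, $\OO(\Delta)$ has one generator $x$, which embeds $\Delta$ in the affine line. Every finite locally free closed subscheme of $\Delta$ is then cut out by the characteristic polynomial of $x$ on it. Now $\OO(\sum D_i)$ has a filtration whose graded pieces are free $\OO(D_i)$-modules of rank one. Hence the polynomial of $\sum D_i$ is the product of those of the $D_i$, and by fullness this is the polynomial of $D$.
\end{proof}

\subsection{Admissible groups and their Weil pairings}

We will use the following result throughout.

\begin{thm}[{Studnia \cite[Proposition 3.7.7, Corollary 3.7.8]{St}}]\label{studnia}
Let $N\geq1$ and let $G$ be admissible over $S$. The stack of pairs $(F,\iota)$, where $F$ is an elliptic curve and $\iota:G\to F[N]$ is an isomorphism, is smooth and surjective over $S$ of relative dimension one.
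\end{thm}

Thus $G$ is \'etale-locally the $N$-torsion of an elliptic curve. Moreover, the stack of triples $(E,F,\iota:E[N]\simeq F[N])$ is smooth over $\cM$ through either projection, hence smooth over $\Z$.

\begin{lem}\label{det}
Let $E,F$ be elliptic curves over $T$ and let $\iota:E[N]\to F[N]$ be an isomorphism. There is a unique locally constant $a:T\to(\Z/N\Z)^{\times}$ such that $\iota^*e_F=e_E^a$.
\end{lem}

\begin{proof}
Uniqueness holds because $e_E$ is perfect. For existence, we may work on a chart of the stack of triples, so that $T$ is integral and smooth over $\Z$. The identity holds for some $a$ at the generic point. It then holds everywhere, since $E[N]\times E[N]$ is flat over $T$.
\end{proof}

\begin{defi}
A \emph{Weil pairing} on an admissible group $G$ is a pairing $G\times G\to\mu_N$ which is \'etale-locally of the form $\iota^*e_E^a$, with $\iota:G\simeq E[N]$ and $a\in(\Z/N\Z)^{\times}$.
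\end{defi}

Weil pairings are perfect and alternating. By Lemma \ref{det}, they form a $(\Z/N\Z)^{\times}$-torsor $\Pol(G)$. For $M\mid N$, a Weil pairing on $G$ induces one on $G[M]$ through \eqref{w2}.

If $F$ is the universal curve over $\MN$, then $F[N]$ is admissible, because its fibres at the cusps are $\mu_N\times\Z/N\Z$. Since $\MN$ is normal, the section $e_F$ of the finite \'etale cover $\Pol(F[N])$ extends uniquely from $\cM$ to $\MN$. We always endow $F[N]$ with this pairing.

\subsection{Representability}

\begin{defi}\label{defDr}
Let $G,H$ be admissible groups over $T$ with Weil pairings $\beta,\gamma$. A \emph{Drinfeld isomorphism} from $G$ to $H$ is a closed subgroup $\Gamma\subset G\times H$, finite locally free of rank $N^2$, such that
\begin{enumerate}[label=(\roman*)]
\item $\pr_1^*\beta=\pr_2^*\gamma$ on $\Gamma\times\Gamma$;
\item $\pr_1:\Gamma\to G$ and $\pr_2:\Gamma\to H$ are full.
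\end{enumerate}
We write $\Dr(G,H)$ for the functor of Drinfeld isomorphisms. We write $\Is(G,H)$ for the subfunctor of \emph{graphs}, where both projections are isomorphisms.
\end{defi}

\begin{prop}\label{rep}
\begin{enumerate}
\item $\Dr(G,H)$ is a projective $T$-scheme of finite presentation, on which $\det\OO_{\Gamma}$ is relatively ample. The subfunctor $\Is(G,H)$ is open.
\item Write $N=p^nN'$ with $p\nmid N'$ and $n\geq0$, and assume that $N'$ is invertible on $T$. Then
\[\Dr(G,H)=\Dr(G[p^n],H[p^n])\times_T\Is(G[N'],H[N']),\]
and the second factor is finite \'etale of degree $\#\SL_2(\Z/N'\Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the Grassmannian of rank $N^2$ quotients of $\OO_{G\times H}$. Being the algebra of a subgroup is a closed condition of finite presentation. So is (i), and so is (ii) by Lemma \ref{full}. Being an isomorphism is an open condition on a map of vector bundles.

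(b) We have $\Gamma=\Gamma[p^n]\times\Gamma[N']$, and (i) can be checked on each factor. If (ii) holds, the projections of the \'etale group $\Gamma[N']$ are surjective on geometric points, so $\Gamma[N']$ is a graph. When $\Gamma[N']$ is a graph, each projection of $\Gamma$ is \'etale-locally a disjoint union of copies of the corresponding projection of $\Gamma[p^n]$. Testing on functions supported on one copy shows that one is full if and only if the other is. The last assertion is clear after trivializing $G[N']$ and $H[N']$.
\end{proof}

It follows that $\cX_G(N)$ is an algebraic stack, projective over $\MN\times\Pol(G)$ and hence proper over $S$. By its definition it commutes with base change. We write $\cX_G^{\beta}(N)$ for the fibre of $\det$ at $\beta$.

Likewise, $\cZ(N)$ is projective over $\MN\times\MN$. It is the disjoint union over $a\in(\Z/N\Z)^\times$ of the substacks where $\beta=e_E^a$. Exchanging $E$ and $F$ and inverting $a$ defines an involution of $\cZ(N)$.

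\subsection{Geometric points in characteristic $p$}

Let $k$ be algebraically closed of characteristic $p$, and write $N=p^nN'$ with $p\nmid N'$. Definition \ref{defDr} is unchanged if both pairings are raised to the same invertible power. Over $k$ we may therefore assume that $G=E[N]$ and $H=F[N]$ for elliptic curves $E,F$, with pairings $e_E^a$ and $e_F$. Here $a$ is an integer prime to $N$, which we keep fixed when the level is lowered.

\begin{lem}\label{defect}
Let $\Gamma\subset G\times H$ be a subgroup of order $N^2$ over $k$ satisfying {\rm(i)}. It is a Drinfeld isomorphism if and only if
\[\Gamma\cap G=E[V^d]\quad\text{and}\quad\Gamma\cap H=F[V^d]\]
for some $0\leq d\leq n$. It is a graph if and only if this holds with $d=0$.
\end{lem}

We call $d$ the \emph{defect} of $\Gamma$.

\begin{proof}
The group $\Gamma$ is its own orthogonal for the perfect pairing $e_E^{-a}e_F$. Hence $\Gamma\cap G$ is the orthogonal of $\pr_1(\Gamma)$ in $G$. It is isotropic, and its order is $N^2/\#\pr_1(\Gamma)=\#(\Gamma\cap H)$.

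By Lemma \ref{full}, $\pr_1$ is full if and only if $\pr_1(\Gamma)\supset G_{\rm red}$, that is, $\Gamma\cap G\subset G_{\rm red}^{\perp}$. If $E$ is ordinary, then $G_{\rm red}^{\perp}=E[V^n]$. If $E$ is supersingular, then $G_{\rm red}^{\perp}=E[p^n]$. In both cases, the isotropic subgroups of $G_{\rm red}^{\perp}$ are the $E[V^d]$ with $d\leq n$. The same reasoning applies to $\pr_2$.
\end{proof}

\begin{lem}\label{versch}
Assume $n\geq1$. Let $E,F$ be elliptic curves over a reduced $\F_p$-scheme $T$, and let $\Gamma$ be a Drinfeld isomorphism from $E[N/p]$ to $F[N/p]$. Then
\[\cV(\Gamma):=V^{-1}(\Gamma)\subset E^{(p)}\times F^{(p)}\]
is a Drinfeld isomorphism from $E^{(p)}[N]$ to $F^{(p)}[N]$. For $T=\Spec k$, the map $\cV$ raises the defect by one and is a bijection onto the set of Drinfeld isomorphisms of positive defect.
\end{lem}

\begin{proof}
The group $\cV(\Gamma)$ is finite locally free of rank $N^2$ and is killed by $N$. It satisfies (i) by \eqref{w1}. Condition (ii) can be checked on geometric fibres, where Lemma \ref{defect} applies and also gives the defect.

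The map $\cV$ is injective because $V$ is faithfully flat. Let $\Gamma_1$ have positive defect over $k$. It contains the kernel of $V$ on $E^{(p)}\times F^{(p)}$, so it lies in the orthogonal of this kernel. By \eqref{w1} and a comparison of orders, that orthogonal is $V^{-1}((E\times F)[N/p])$. Thus $\Gamma_1=V^{-1}(\Gamma)$ for a subgroup $\Gamma$ of $(E\times F)[N/p]$. It is a Drinfeld isomorphism by \eqref{w1} and Lemma \ref{defect}.
\end{proof}

Consequently, over $k$, every Drinfeld isomorphism of defect $d$ from $E[N]$ to $F[N]$ is the image under $\cV^d$ of a unique point of $\Is(E_d[N/p^d],F_d[N/p^d])$.

\section{Regularity and flatness}\label{sec:reg}

\subsection{Ordinary points and cusps}

Let $U_1\to\cM$ be an \'etale chart and $U_2\to\MN$ a smooth chart, with respective curves $E$ and $F$. Assume that there is a surjective homomorphism $\pi:F[N]\to\Z/N\Z$ over $U_2$. By the connected-\'etale sequence, such charts $U_2$ cover all non-supersingular points, and $\pi$ can be prescribed at a given geometric point.

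Dualizing $\pi$ by $e_F$ gives an embedding $\mu_N\subset F[N]$ such that $e_F(\zeta,h)=\zeta^{\pi(h)}$. The map $\pi$ kills $\mu_N$. Indeed, this can be checked on geometric fibres, where it is clear for the connected part and follows from $e_F(\zeta,\zeta)=1$ for the \'etale part. So $\ker\pi=\mu_N$, and $H_1:=\pi^{-1}(1)$ is a $\mu_N$-torsor over $U_2$.

Let $Q\to U_1$ classify the pairs $(C,P)$, where $C\subset E$ is a finite locally free subgroup of rank $N$ and $P$ is a section of $E/C$ with
\[\sum_{i\in\Z/N\Z}[iP]=E[N]/C\]
as divisors. The rule $(E,C,P)\mapsto(E/C,P)$ identifies the stack of these triples with the stack of $[\Gamma_1(N)]$-structures; its inverse is given by the dual isogeny. By \cite[Theorem 5.1.1]{KM}, $Q$ is regular of dimension two and flat over $\Z$. It is finite over $U_1$ by \cite[Proposition 6.5.1]{KM}, hence also flat over $U_1$.

\begin{prop}\label{ordinary}
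Let $\beta=e_E^a$ and let $D=\Dr(E[N],F[N])$ over $U_1\times U_2$.
\begin{enumerate}
\item $D$ is a $\mu_N$-torsor over $Q\times U_2$, and $D\to Q$ is smooth. In particular, $D$ is regular, and it is finite and flat over $U_1\times U_2$.
\item The open subscheme of graphs is smooth over $U_1$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the map to $Q$.} Let $\Gamma$ be a point of $D$ over any scheme, and let $\Gamma_i$ be the fibre of $\pi\circ\pr_2$ at $i$. These open and closed subschemes have non-empty geometric fibres, since $\pr_2$ is full. They are therefore $\Gamma_0$-torsors of rank $N$.

For $(x,\zeta)\in\Gamma_0$ and $(y,h)\in\Gamma_1$, condition (i) reads
\begin{equation}\label{chi}
\zeta=\beta(x,y).
\end{equation}
So $\pr_1$ embeds $\Gamma_0$ as a subgroup $C\subset E[N]$. Let $\rho:E\to E/C$ be the quotient map. Then $\pr_1$ identifies $\Gamma_1$ with a coset $\rho^{-1}(P)$, and $\Gamma_i$ with $\rho^{-1}(iP)$. Since $\pr_1$ is full, Lemma \ref{full}(c) gives $\rho^*\sum[iP]=E[N]=\rho^*(E[N]/C)$. By faithful flatness, $(C,P)$ is a point of $Q$.

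\emph{Step 2: the torsor.} Over $Q$, the group $C$ is isotropic for $\beta$, because it is cyclic in characteristic zero and $Q$ is flat over $\Z$. Hence $\chi=\beta(\,\cdot\,,P)$ is a well-defined character $C\to\mu_N$. Let $D'\to Q\times U_2$ be the scheme of $\chi$-equivariant maps $\rho^{-1}(P)\to H_1$. This is the scheme of isomorphisms between the $\mu_N$-torsors $\chi_*\rho^{-1}(P)$ and $H_1$, so it is a $\mu_N$-torsor.

By \eqref{chi}, $\Gamma_1$ is the graph of such a map. This defines $D\to D'$, which is a monomorphism because $\Gamma_1$ generates $\Gamma$. It is proper, hence a closed immersion. After inverting $N$, the scheme $Q$ classifies the surjections $E[N]\to\Z/N\Z$. So $D$ and $D'$ both become finite \'etale of degree $\#\SL_2(\Z/N\Z)$ over $U_1\times U_2$, and they agree there. As $D'$ is flat over $\Z$, we get $D=D'$.

\emph{Step 3: smoothness.} Locally, $H_1$ is the torsor of $N$-th roots of a unit $u$ on $U_2$, and $\chi_*\rho^{-1}(P)$ is that of a unit $v$ on $Q$. Then $D$ is the hypersurface
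\[vw^N=u\]
in $Q\times U_2\times\mathbb G_m$. It is smooth over $Q$ where $N$ is invertible. For the other points, it suffices to show that $du\neq0$ at every geometric point $y$ of $U_2$ of characteristic $p\mid N$.

Suppose that $du$ vanishes at $y\in U_2(k)$. Every deformation of $F_y$ to $k[\eps]$ comes from a tangent vector at $y$, since the chart is smooth. Along this vector $u$ is constant, so $H_1$ has a section. Hence every $k$-point of $F_y[N]$ lifts to the $N$-torsion of every such deformation.

This is false. If $F_y$ is an ordinary elliptic curve, take the deformation with Serre--Tate parameter $1+\eps$ \cite{Ka}. If $F_y$ is an $N$-gon, twist it by the $\mu_N$-torsor $w^N=1+\eps$. The part of its $N$-torsion lying on the component of index $1$ is this torsor. In both cases some point fails to lift, as $1+\eps$ is not a $p$-th power. This proves (a).

If $\Gamma$ is a graph, then $i\mapsto iP$ is an isomorphism $\Z/N\Z\to E[N]/C$. The open subscheme of $Q$ where this holds classifies the surjections of $E[N]$ onto the \'etale group $\Z/N\Z$. It is therefore \'etale over $U_1$, and (b) follows.
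\end{proof}

\begin{cor}\label{cusps}
Let $G$ be admissible over an algebraically closed field $k$.
\begin{enumerate}
\item Above the non-supersingular locus, $\cX_G(N)\to(\MN)_k$ is finite and flat, and the defect is locally constant. In particular, the cusps are nowhere dense.
\item The automorphism group scheme of a $k$-point $(F,\beta,\Gamma)$ is \'etale, of order dividing $24$. It is trivial if $N\geq3$ and $\Gamma$ is a graph, or if $N$ has a divisor $M\geq3$ invertible in $k$.
\end{enumerate}
\end{cor}

\begin{proof}
Finite flatness follows by base change. The group $\Gamma\cap G=\ker\chi$ depends only on a point of the finite $k$-scheme given by the fibre of $Q$. This proves (a).

If $F$ is smooth, $\Aut(F)$ is \'etale of order dividing $24$. If $F$ is an $N$-gon, take for $\pi$ the component map. Then $\mu_N\subset\Aut(F)$ fixes $\ker\pi$ and acts on $H_1$ by translations, so it acts freely on $\Dr(G,F[N])$ by Step 2. The stabilizer of $\Gamma$ thus embeds in $\{\pm1\}$.

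In the last two cases of (b), an automorphism acts trivially on $F[M]$ for some $M\geq3$. For smooth $F$, it is trivial by \cite[Corollary 2.7.2]{KM}. For an $N$-gon, it is trivial because inversion is non-trivial on $\mu_M$.
\end{proof}

In particular, $\cX_G(N)$ is a Deligne--Mumford stack over any base.

\subsection{Supersingular points}

In this section $N=p^n$ and $k=\overline{\F}_p$. Let $x=(\bar E,\bar F,e_{\bar E}^a,\bar\Gamma)$ be a $k$-point of $\cZ(N)$ of defect $d\geq1$, with $\bar E$ and $\bar F$ supersingular. Let $(R,\fm)$ be its universal deformation ring over $W=W(k)$.

\begin{lem}\label{dim}
We have $\dim R\geq3$.
\end{lem}

\begin{proof}
By Lemma \ref{versch}, $x=\cV^d(x')$ for a point $x'$ of the $\F_p$-stack of graphs of level $p^{n-d}$. This stack is smooth over $\cM_{\F_p}$ through the second curve. So it is reduced, and $x'$ is a specialization of a point whose second curve is ordinary. Applying $\cV^d$, the same is true of $x$. By Proposition \ref{ordinary}, $x$ then lies in the closure of $\cZ(N)_{\Q}$, which has pure dimension two.
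\end{proof}

Let $(E,F,\Gamma)$ be a deformation of $x$ over an Artinian local ring, and let $X$ be a parameter of the formal group of $E$. The characteristic polynomial of $X$ on $\OO(E[p^n])$ is the Weierstrass polynomial of the series $[p^n](X)$. Fullness therefore gives
\begin{equation}\label{char}
[p^n](X)=(\text{unit})\cdot\Phi(X),
\end{equation}
where $\Phi$ is the characteristic polynomial of $X$ on $\OO(\Gamma)$.

\begin{lem}\label{nolift}
We have $p\in\fm^2$.
\end{lem}

\begin{proof}
Otherwise, complete $p$ to a basis of $\fm/\fm^2$. The quotient of $R$ by $\fm^2$ and the other basis vectors is $A=W/p^2$. So there is a deformation $(E,F,\Gamma)$ over $A$.

Put $r=p^d$ and $s=p^{2n-d}$. The group $\pr_1(\bar\Gamma)$ has order $s$, so $\OO(\bar\Gamma)$ is free of rank $r$ over $k[X]/(X^s)$. Lift a basis to $b_1,\dots,b_r\in\OO(\Gamma)$. The $X^ib_l$ with $0\leq i<s$ form an $A$-basis of $\OO(\Gamma)$, and
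\[X^sb_l=p\sum_{l'}M_{ll'}(X)b_{l'}\]
for a matrix $M$ of polynomials of degree less than $s$. Thus $X$ acts by a block companion matrix. Since $p^2=0$, we find
\[\Phi(X)=\det(X^sI_r-pM)=X^{rs}-pX^{(r-1)s}\operatorname{tr}M.\]
As $(r-1)s=p^{2n}-p^{2n-d}\geq p^{2n-1}$, equation \eqref{char} shows that $X^{p^{2n-1}}$ divides $[p^n](X)$.

On the other hand, $\bar E$ is supersingular, so $[p](X)=pXu(X)+X^{p^2}v(X)$ for units $u,v$ of $A[[X]]$. The series $Y=[p^{n-1}](X)$ is congruent modulo $p$ to a unit times $X^{p^{2n-2}}$. As $p^2=0$, it follows that $X^{p^{2n}}$ divides $Y^{p^2}$. Hence
\[[p^n](X)=[p](Y)\equiv pX^{p^{2n-2}}\cdot(\text{unit})\pmod{X^{p^{2n}}}.\]
The coefficient of $X^{p^{2n-2}}$ is non-zero, a contradiction.
\end{proof}

\begin{lem}\label{tangent}
We have $\dim_k\fm/(\fm^2,p)\leq3$.
\end{lem}

\begin{proof}
Choose a positive integer $b\equiv-a\pmod N$. For a deformation $(E,F,\Gamma)$, endow $B=E\times F$ with the polarization $\lambda$ which is $b$ times the principal one on $E$ and the principal one on $F$. Condition (i) says that $\Gamma$ is isotropic for the pairing attached to $N\lambda$. So $N\lambda$ descends along $\phi:B\to A:=B/\Gamma$ to a polarization of $A$ \cite[\S23]{Mu}. Its degree is $b^2$, which is prime to $p$.

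We obtain a morphism to the deformation functor of a separably polarized abelian surface $\bar A$. The tangent space of this functor has dimension three \cite[Theorem 2.4.1]{Oo}. It therefore suffices to prove that a deformation $(E,F,\Gamma)$ over $k[\eps]$ is constant as soon as $A$ is.

Both special fibres are supersingular and $d\geq1$, so $\bar\Gamma$ contains $\bar E[V]\times\bar F[V]=\ker\Fr$. Write $\bar\phi=\psi\circ\Fr$, with $\psi:\bar B^{(p)}\to\bar A$. The Frobenius of $k[\eps]$ factors through $k$, so $B^{(p)}$ is constant. As $A$ is constant too, rigidity gives $\phi=\psi_{k[\eps]}\circ\Fr$.

Let $X,X'$ be formal parameters of $E,F$. They induce constant parameters on $B^{(p)}$. In these parameters, let $I\subset k[[T,T']]$ be the ideal of $\ker\psi$. Then
\[\OO(\Gamma)=k[\eps][[X,X']]\big/\big(g(X^p,X'^p):g\in I\big).\]
This presentation is defined over $k$. So $\Phi$ has coefficients in $k$, which forces $\Phi(X)=X^{p^{2n}}$. By \eqref{char}, $E[p^n]=\ker\Fr^{2n}$. As in \cite[Chapter 5]{KM}, we conclude that $E\simeq E/E[p^n]\simeq E^{(p^{2n})}$ is constant.

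The fullness of $\pr_2$ shows in the same way that $F$ is constant. By rigidity $\phi$ is constant, and so is its kernel $\Gamma$.
\end{proof}

Together, the three lemmas give $\dim_k\fm/\fm^2\leq3\leq\dim R$. We have proved:

\begin{prop}\label{ss}
The ring $R$ is regular of dimension three, and $x$ lies in the closure of the generic fibre of $\cZ(N)$.
\end{prop}

\subsection{Global consequences}

\begin{prop}\label{regular}
For every $N\geq1$, the stack $\cZ(N)$ is regular, and it is proper and flat over $\Z$ of relative dimension two.
\end{prop}

\begin{proof}
We know that $\cZ(N)$ is proper, and that it is finite \'etale over $\MN\times\MN$ after inverting $N$. It remains to check regularity and flatness at each closed point $(E,F,\beta,\Gamma)$ of characteristic $p\mid N$.

If $E$ is smooth and $F$ is not supersingular, Proposition \ref{ordinary} applies. By symmetry, it also applies if $F$ is smooth and $E$ is not supersingular.

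If both curves are supersingular, Proposition \ref{rep}(b) reduces us to $N=p^n$. We then use Theorem \ref{studnia} in defect zero and Proposition \ref{ss} in positive defect.

The remaining case is that of two polygons. Following the congruence method of \cite{Ce}, we replace the first one by an elliptic curve with the same $N$-torsion. Take charts $U_1,U_2$ as in Proposition \ref{ordinary}, with $U_1$ covering $\cM$ and $U_2$ covering the polygon $E$. Let $T\to U_1\times U_2$ classify the isomorphisms between their $N$-torsion groups. Then $T$ is smooth and surjective over $U_2$ by Theorem \ref{studnia}, and smooth over $U_1$ by Proposition \ref{ordinary}(b). View $\cZ(N)$ over $\MN$ through its first curve. Its two pull-backs to $T$ are isomorphic, since $\cX_G(N)$ depends only on $G$. The pull-back through $U_1$ is regular and flat over $\Z$ by the previous cases. These properties descend along the smooth surjection $T\to U_2$.
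\end{proof}

\begin{prop}\label{flat}
For every admissible $G$, the morphism $\det:\cX_G(N)\to\Pol(G)$ is proper, flat and a local complete intersection. Its geometric fibres are connected and pure of dimension one.
\end{prop}

\begin{proof}
\'Etale-locally, $G$ with its pairing is pulled back from $(E[N],e_E^a)$ over an \'etale chart $U$ of $\cM$. So it is enough to treat the morphism $\cX\to U$, where $\cX=\cX_{E[N]}^{e_E^a}(N)$. Here $\cX$ is regular of pure dimension three and $U$ is regular of pure dimension two.

We claim that the geometric fibres have dimension at most one. Where $F$ is not supersingular, this is Corollary \ref{cusps}. There are finitely many supersingular $F$. For each of them, Lemma \ref{versch} shows that $\Dr(E[N],F[N])$ is covered by the images of the reduced schemes underlying the $\Is(E_d[N/p^d],F_d[N/p^d])$. These have dimension at most one by Theorem \ref{studnia}, which proves the claim.

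It follows that, at a closed point of $\cX$, regular parameters of $U$ form a regular sequence. So the morphism is flat, and its fibres are local complete intersections of pure dimension one.

The geometric generic fibres are the connected modular curves of full level $N$ in characteristic zero. The finite part of the Stein factorization is therefore birational onto the normal scheme $U$, hence an isomorphism. Thus all geometric fibres are connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
Let $S=\Spec\OO_K$ and let $S^{\circ}$ be the locus of good reduction. The morphism $S^{\circ}\to\MN\times S^{\circ}$ defined by $E$ is finite, as $\MN$ has finite diagonal. Let $\mathcal S$ be the normalization of $\MN\times S$ in $S^{\circ}$. It is finite over $\MN\times S$, proper and flat over $S$, and equal to $S^{\circ}$ above $S^{\circ}$. Pull back the part of $\cZ(N)$ where $\beta=e_E^{\alpha}$ along $\mathcal S\to\MN$, using the first curve. The result is proper and flat over $\mathcal S$ by Proposition \ref{flat}. Above $S^{\circ}$, it is $\cX_{E[N]}^{e_E^\alpha}(N)$.
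\end{proof}

\section{The fibres at primes dividing $N$}\label{sec:fibres}

\subsection{Lowering the level}

An isomorphism can be restricted to the $(N/p)$-torsion. For a Drinfeld isomorphism, the group $\Gamma[N/p]$ need not be flat, so we need another construction.

\begin{lem}\label{killV}
Let $A$ be a discrete valuation ring of characteristic zero, with uniformizer $\varpi$ and residue field $k$ of characteristic $p$. Let $E/A$ be an elliptic curve and $J$ a finite flat commutative $A$-group. Suppose that a homomorphism $\theta:J\to E[p]$ is an isomorphism on the generic fibre but not on the special fibre. Then the Verschiebung of $J_k$ is zero.
\end{lem}

\begin{proof}
View $b=\theta^*e_{E,p}$ as a unit of $\OO(J)\otimes\OO(J)$. It is not equal to $1$. The image of $\theta_k$ has order at most $p$, so it is isotropic by \eqref{w1}. Thus
\[b=1+\varpi^rb_1,\qquad r\geq1,\qquad\bar b_1\neq0,\]
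where the bar denotes reduction modulo $\varpi$. Since $b$ is bimultiplicative, $\bar b_1$ is biadditive. So $\bar b_1\in L\otimes L$, where $L=\operatorname{Hom}(J_k,\mathbb G_a)$ is the Lie algebra of the Cartier dual $J_k^D$.

Let $\tau$ exchange the two tensor factors. Call a tensor \emph{alternating} if it has the form $g-\tau g$. Equivalently, its matrix is antisymmetric with zero diagonal. We claim that $\bar b_1$ is alternating, even for $p=2$.

The Weil pairing is the commutator pairing of a central extension of $E[p]$ by $\mathbb G_m$ \cite[\S23]{Mu}. As $E[p]$ is semilocal, this extension has a section as a scheme. Hence $b=c/\tau c$ for some unit $c$, and $\varpi^rb_1\cdot\tau c=c-\tau c$. It follows that $b_1\cdot\tau c=g-\tau g$ for some $g$. Now $\bar c=\tau\bar c$, so $\bar b_1=\bar g/\bar c-\tau(\bar g/\bar c)$, as claimed.

A non-zero alternating tensor has rank at least two, so $\dim L\geq2$. The kernel of Frobenius on $J_k^D$ then has order at least $p^2$, and is the whole group. The lemma follows by duality.
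\end{proof}

Let $\cZ^{\circ}(N)\subset\cZ(N)$ be the open substack where both curves are smooth.

\begin{prop}\label{lower}
Let $p\mid N$ be prime. Restriction of graphs to the $(N/p)$-torsion extends uniquely to a morphism $f:\cZ^{\circ}(N)\to\cZ^{\circ}(N/p)$ over $\cM\times\cM$. On geometric points of characteristic $p$, it satisfies
\[f(\cV(\Gamma_1))=\Gamma_1^{(p)}.\]
\end{prop}

\begin{proof}
Uniqueness follows from flatness over $\Z$, so we may work on an \'etale chart $Z$ of $\cZ^{\circ}(N)$. By Proposition \ref{rep}(b), $\Gamma[N/p]$ is a section of $\Dr(E[N/p],F[N/p])$ over $Z[1/p]$. Let $Z'$ be its reduced closure. The morphism $Z'\to Z$ is proper and birational, and $Z$ is normal. By Zariski's main theorem, it is an isomorphism if its fibres are single points.

Let $z'\in Z'$ have characteristic $p$. Choose a discrete valuation ring $A$ of characteristic zero, with algebraically closed residue field $k$, and a map $\Spec A\to Z'$ centred at $z'$. It gives finite flat groups $\Gamma'\subset\Gamma$ over $A$, with $\Gamma'=\Gamma[N/p]$ on the generic fibre. If $\Gamma_k$ has defect zero, then $\Gamma$ is a graph and $\Gamma'=\Gamma[N/p]$.

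Suppose that the defect is positive, and put $J=\Gamma/\Gamma'$. The map $(N/p)\pr_1$ induces $\theta:J\to E[p]$, which is an isomorphism on the generic fibre. By (i) and \eqref{w2}, the image of $\theta_k$ is orthogonal to the non-trivial group $\Gamma_k\cap E[p]$. So $\theta_k$ is not an isomorphism, and Lemma \ref{killV} gives $V(\Gamma_k^{(p)})\subset\Gamma'_k$. The group $\Gamma_k^{(p)}$ contains the kernel of $V$ on $(E\times F)_k^{(p)}$, which has order $p^2$. Both sides of the inclusion thus have order $N^2/p^2$, and
\[\Gamma'_k=V(\Gamma_k^{(p)}).\]

In both cases $\Gamma'_k$ is given by a formula defined over the residue field of the image of $z'$ in $Z$. So $z'$ is determined by its image. Finally, if $\Gamma_k=V^{-1}(\Gamma_1)$, then $V(\Gamma_k^{(p)})=\Gamma_1^{(p)}$.
\end{proof}

\subsection{Components and multiplicities}\label{sec:components}

We now prove Theorem \ref{C}. Keep its notation, with $\beta=e_E^a$. The stack $\cB$ is $\Is(E[N'],F[N'])$ over $(\MN)_k$. It is smooth, and away from the cusps it is a connected component of the usual modular stack of level $N'$.

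Fix a prime $\ell\nmid2N$, and let $U$ be the affine modular curve of full level $\ell$ over $k$, with universal curve $F$. For $r\geq0$, put
\[X_r(E)=\Dr(E[p^r],F[p^r]),\qquad I_r(E)=\Is(E[p^r],F[p^r]),\]
both viewed over $U$. The scheme $I_r(E)$ is a smooth curve, and $X_0(E)=I_0(E)=U$. By Proposition \ref{rep}(b) and Corollary \ref{cusps}(a), the multiplicities of $\cX$ and its supersingular fibres can be computed on $X_n(E)$.

The curve $U$ is defined over $\F_p$. Lemma \ref{versch} therefore gives $k$-morphisms
\[\cV^d:I_{n-d}(E_d)\to X_n(E)\qquad(0\leq d\leq n)\]
lying over the $d$-th power of the Frobenius of $U$. They are injective on $k$-points, and their images partition $X_n(E)(k)$. The irreducible components of $X_n(E)$ thus correspond bijectively to the connected components of the curves $I_{n-d}(E_d)$. A component has \emph{defect $d$} if it comes from $I_{n-d}(E_d)$. Components are given their reduced structure.

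\begin{lem}\label{degreep}
For $d\geq1$, the morphism $f:X_n(E)\to X_{n-1}(E)$ induces a bijection from the components of defect $d$ to those of defect $d-1$. It has degree $p$ on each of them.
\end{lem}

\begin{proof}
We first show that $\cV^d$ is unramified. Let $(F',\Gamma')$ be a $k[\eps]$-point of $I_{n-d}(E_d)$ with constant image. The quotient surface is unchanged by $\cV$, so $A=(E_d\times F')/\Gamma'$ is constant. By rigidity, the closed immersion $E_d\to A$ is constant. Its cokernel is $F'/F'[p^{n-d}]\simeq F'$, so $F'$ is constant. By rigidity again, $\Gamma'$ is constant.

Being injective and unramified, $\cV^d$ is birational from each component of its source onto the closure of its image. Proposition \ref{lower} gives $f\circ\cV^d=\Fr\circ\cV^{d-1}$, where
\[\Fr:X_{n-1}(E_1)\to X_{n-1}(E_1)^{(p)}=X_{n-1}(E).\]
The relative Frobenius is a homeomorphism and has degree $p$ on every integral curve. The lemma follows.
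\end{proof}

We recall from \cite{St} what happens in defect zero.

\begin{itemize}
\item Suppose that $E$ is ordinary. Then $I_r(E)$ is a torsor over the ordinary locus of $U$ under the group $\mu_{p^r}\rtimes(\Z/p^r\Z)^{\times}$ of automorphisms of $E[p^r]$ preserving the pairing, for $r\geq1$. The restriction maps between these groups are faithfully flat \cite[Corollaries 3.8.6, 3.8.11, Proposition 3.8.16]{St}.
\item Suppose that $E$ is supersingular. Let $\Lambda=\operatorname{End}(E[p^{\infty}])$, the maximal order of the quaternion division algebra over $\Q_p$, and let $\fP$ be its maximal ideal. For $r\geq1$, the group scheme $\Aut(E[p^r])$ has identity component $\mathbb G_a$, and the action of $\Lambda^{\times}$ identifies its component group with $(\Lambda/\fP^{2r-1})^{\times}$. Restriction to $\Aut(E[p^{r-1}])$ is constant on each component \cite[Proposition 3.8.17, Corollary 3.9.4, Proposition 3.9.6]{St}.
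\end{itemize}

\begin{prop}\label{mult}
All components of defect $d$ of $X_n(E)$ have the same multiplicity $\nu_{n,d}$. If $E$ is ordinary, then $\nu_{n,d}=p^d\varphi(p^d)$. If $E$ is supersingular, then $\nu_{n,d}=p^{2d}$ for $d<n$, and $\nu_{n,n}=p^{2n-2}(p^2-1)$ for $n\geq1$.
\end{prop}

\begin{proof}
Components of defect zero have multiplicity one. We proceed by induction on $n$.

For fixed $a$, the morphism $f:\cZ^{\circ}(p^n)\to\cZ^{\circ}(p^{n-1})$ is proper and representable, between regular stacks of the same dimension. Over the open locus where its fibres are finite, it is therefore finite and flat. Its degree there is its degree in characteristic zero, namely
\[\delta_1=p(p^2-1),\qquad\delta_n=p^3\quad(n\geq2).\]
This locus contains the generic points of $X_{n-1}(E)$, because $X_n(E)$ is a curve. For each component $C'$ of $X_{n-1}(E)$, comparing lengths gives
\[\sum_{C\twoheadrightarrow C'}\operatorname{mult}(C)\deg(C/C')=\delta_n\operatorname{mult}(C').\]

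Let $C'$ have defect $d-1$. By Lemma \ref{degreep}, exactly one component of positive defect occurs on the left, and it has defect $d$ and degree $p$. Components of defect zero occur only if $d=1$ and $E$ is ordinary. They then contribute $p(p-1)$ if $n=1$, and $p^2$ if $n\geq2$.

In the ordinary case, we get $\nu_{n,1}=p(p-1)$, and $\nu_{n,d}=p^2\nu_{n-1,d-1}$ for $d\geq2$. In the supersingular case, we get $\nu_{1,1}=p^2-1$, and $\nu_{n,d}=p^2\nu_{n-1,d-1}$ for $n\geq2$ and $d\geq1$. The formulas follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{versch}, there is exactly one point of defect $n$ above each $k$-point of $\cB$. If exactly one of $E,F$ is supersingular, there is no other point, since $E[p]$ and $F[p]$ are then of different types.

(a) Let $E$ be ordinary. Passing to \'etale quotients makes $I_r(E_d)$ a $\mu_{p^r}$-torsor over the ordinary part of the Igusa curve of level $p^r$. The Igusa cover of $\cB$ is irreducible, being totally ramified at the supersingular points \cite[(12.6)]{KM}. So $\cX$ has one component $\cX_d$ of each defect $d$, and it has the stated form. By properness, each component surjects onto $\cB$. Hence each contains the unique point above any supersingular point. Elsewhere the defect is locally constant, so the components are disjoint.

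(b) Let $E$ be supersingular. The points of defect $n$ form the component $\cX_n$; away from the cusps, it is the image of the finite morphism $\cV^n$. Fix a supersingular $F$, and let $T_r=\Dr(E[p^r],F[p^r])$ over $k$. The scheme $T_0$ is a point.

Choose an isomorphism $E[p^{\infty}]\simeq F[p^{\infty}]$. An element of $\Lambda^{\times}$ acts on Weil pairings through its reduced norm $\operatorname{Nrd}$. So there is $a'\in\Z_p^{\times}$, independent of $r$, such that the graphs in $T_r$ form a disjoint union of affine lines indexed by
\[\{u\in(\Lambda/\fP^{2r-1})^{\times}:\operatorname{Nrd}(u)\equiv a'\bmod p^r\}.\]
Since the reduced norm is surjective, their number is $(p^2-1)p^{4r-4}/\varphi(p^r)=(p+1)p^{3r-3}$.

By Lemma \ref{versch} and Proposition \ref{lower}, $f$ maps the closed subset of positive defect of $T_{r+1}$ bijectively onto $T_r$. This map is proper, hence a homeomorphism. On the other hand, $f$ contracts the affine line of $T_{r+1}$ indexed by $u$ to the point $u\bmod p^r$ of $T_r$. The closure of this line is complete, so it contains points of positive defect. They all have the same image under $f$, so there is exactly one. Thus, topologically, $T_{r+1}$ is obtained from $T_r$ by attaching one unibranch rational curve for each $u$, at the point $u\bmod p^r$.

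For $r\geq1$, each affine line of graphs in $T_r$ contains $\#(\fP^{2r-1}/\fP^{2r})=p^2$ points of $(\Lambda/p^r)^{\times}$. The lifts of such a point to $\Lambda/\fP^{2r+1}$ are the $u(1+p^rx)$ with $x\in\Lambda/\fP=\F_{p^2}$. Their norms modulo $p^{r+1}$ are $\operatorname{Nrd}(u)(1+p^r\operatorname{Tr}x)$, so exactly $p$ of them have norm $a'$.

This gives the stated configuration. Layer $r$ of $T_n$ has defect $n-r$, so Proposition \ref{mult} gives the multiplicities.
\end{proof}

\begin{cor}\label{smoothlocus}
For every admissible $G$ over $S$, the morphism $\cX_G(N)\to\Pol(G)$ is smooth exactly at the points where $\Gamma$ is a graph.
\end{cor}

\begin{proof}
It is smooth there by Theorem \ref{studnia} and Proposition \ref{ordinary}(b). Every other point of a geometric fibre lies on a component of positive defect; for cusps, this follows from Corollary \ref{cusps}(a). Such a component has multiplicity at least two by Proposition \ref{mult}.
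\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Compactified moduli schemes and degeneracy maps}\label{sec:schemes}

In this section, $N\geq3$ and $m\geq1$ are coprime.

\subsection{Projective models}

Let $\cY_0(m)$ be the stack of elliptic curves with a cyclic subgroup of order $m$. It is regular, finite flat over $\cM$, and \'etale over $\cM$ after inverting $m$ \cite[Theorem 5.1.1]{KM}. Let $\cC_m$ be the normalization of $\MN$ in $\cY_0(m)$.

The algebra of $\cC_m$ is a reflexive sheaf on the regular stack $\MN$, so it is locally free in codimension at most two. There is one cusp above each point of $\Spec\Z$, and it has codimension one or two. Hence $\cC_m\to\MN$ is finite locally free. We put
\[\cX_G(N,\Gamma_0(m))=\cX_G(N)\times_{\MN}\cC_m.\]
This is a proper flat Deligne--Mumford stack over $S$, and it contains $Y_G(N,\Gamma_0(m))$ as an open substack.

Coarse spaces need not commute with base change in characteristics $2$ and $3$. We therefore take the coarse space only in the universal case, and then descend it.

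\begin{prop}\label{schemes}
There is a flat projective $S$-scheme $X_G(N,\Gamma_0(m))$ with a proper morphism
\[\cX_G(N,\Gamma_0(m))\to X_G(N,\Gamma_0(m)),\]
both compatible with isomorphisms of $G$ and with all base changes. This morphism is bijective on isomorphism classes of geometric points, and it is an isomorphism over the open locus where automorphism groups are trivial. The maps $j$ and $\det$ factor through it, and the geometric fibres of $\det$ are connected and pure of dimension one.
\end{prop}

\begin{proof}
\emph{Step 1: the universal case.} Let $U\to\cM$ be an affine \'etale cover with curve $E$, and let $\cX=\cX_{E[N]}(N,\Gamma_0(m))$. This stack is Cohen--Macaulay, being finite locally free over a regular stack. After inverting $N$ it is smooth over $\cC_m$, hence normal. The generic points of its fibres at primes $p\mid N$ are not cusps, so near them it is \'etale over $\cX_{E[N]}(N)$. By Serre's criterion, $\cX$ is normal.

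Let $X$ be its coarse space \cite{KeM}. It is normal of pure dimension three, and proper over $U$ with fibres of pure dimension one. At a closed point of $X$, regular parameters $t_1,t_2$ of $U$ generate an ideal of height two. By normality, the quotient by $t_1$ has no embedded primes. So $t_1,t_2$ is a regular sequence, and $X$ is flat over $U$. The fibres of $\det$ are geometrically connected by the Stein factorization argument of Proposition \ref{flat}.

\emph{Step 2: projectivity.} \'Etale-locally on $X$, the stack is a quotient by a finite group of order dividing $24$, by Corollary \ref{cusps}(b). Multiplying the translates of a local generator shows that $(\det\OO_{\Gamma})^{\otimes24}$ descends to a line bundle $L$ on $X$.

Each geometric fibre of $j:X\to\bP^1_U$ receives a finite surjection from a finite union of schemes $\Dr(E[N],F[N])$. The pull-back of $L$ to these is ample by Proposition \ref{rep}. So $L$ is ample on the fibres of the proper morphism $j$. Hence $X$ is a scheme and $L$ is $j$-ample. For large $c$, the bundle $L'=L\otimes j^*\OO(c)$ is ample relative to $U$.

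\emph{Step 3: descent.} Let $I\to U\times U$ classify the isomorphisms $\pr_1^*E[N]\simeq\pr_2^*E[N]$. By Theorem \ref{studnia}, $I\rightrightarrows U$ is a smooth groupoid. It acts on $\cX$, preserving $j$ and $\det\OO_\Gamma$, and $\det$ is equivariant. Coarse spaces commute with flat base change, so this groupoid also acts on $(X,j,\det,L')$.

Given $G/S$, choose an \'etale cover $S'\to S$, a map $g:S'\to U$ and an isomorphism $G_{S'}\simeq g^*E[N]$. These define a map $S'\times_SS'\to I$, and hence a descent datum on $g^*(X,j,\det,L')$. It is effective because $L'$ is relatively ample. Define $X_G(N,\Gamma_0(m))$ to be the descended scheme.

Any two choices are compared by a map to $I$, so the construction is canonical and commutes with base change. The stated properties hold over $U$, and they are stable under base change and \'etale descent.
\end{proof}

By Corollary \ref{cusps}(b), $Y_G(N,\Gamma_0(m))$ is an open subscheme of $X_G(N,\Gamma_0(m))$.

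After inverting $N$, the universal scheme $X$ is normal and finite over $\bP^1_U$. It is thus the normalization of $\bP^1_U$ in $Y_{E[N]}(N,\Gamma_0(m))$. The scheme of \cite[Theorem 3]{St} is defined by this normalization and commutes with base change under the hypotheses of that theorem. The two constructions therefore agree in that case.

\subsection{Degeneracy maps}

For $dt\mid m$, recall the finite morphism $\cY_0(m)\to\cY_0(t)$ of \cite[\S1.4]{St}. It sends $(F,C)$ to $(F',C')$, where $\pi:F\to F'$ is the quotient by the standard subgroup of order $d$ of $C$, and $C'$ is the standard subgroup of order $t$ of $\pi(C)$.

The isogeny $\pi$ is an isomorphism on $N$-torsion, and $\pi^*e_{F'}=e_F^d$. Away from the cusps, we may therefore define
\[D_{d,t}(F,\beta,\Gamma,C)=(F',\beta^d,(1\times\pi)(\Gamma),C').\]
This is a base change of $\cY_0(m)\to\cY_0(t)$, so it is finite. On graphs, it is the degeneracy map of \cite{St}. The Atkin--Lehner maps $w_d$ are extended to Drinfeld isomorphisms by the same rule.

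\begin{prop}\label{degeneracy}
The maps $D_{d,t}$ induce finite morphisms $X_G(N,\Gamma_0(m))\to X_G(N,\Gamma_0(t))$, and the $w_d$ induce automorphisms of $X_G(N,\Gamma_0(m))$. These morphisms commute with base change and satisfy the same composition relations as on the open curves.
\end{prop}

\begin{proof}
We first work over $U$. Write $X,X'$ for the source and the target, and $X^{\circ},X'^{\circ}$ for their non-cuspidal parts. The map in question induces a finite morphism $X^{\circ}\to X'^{\circ}$ of coarse spaces.

Let $X\to\widetilde X\to\bP^1_U$ be the Stein factorization of $j$. Then $\widetilde X$ is the normalization of $\bP^1_U$ in the normal scheme $\Spec\OO(X^{\circ})$, which is finite over the affine $j$-line. By Corollary \ref{cusps}(a), $X\to\widetilde X$ is an isomorphism near $j=\infty$. The same holds for $X'$.

The morphism $\Spec\OO(X^{\circ})\to\Spec\OO(X'^{\circ})$ is finite, since $X^{\circ}$ is proper over $\Spec\OO(X'^{\circ})$. We now apply \cite[Proposition 2.1.12]{St}. Over a regular excellent ring, it extends any finite morphism between normal schemes finite over the affine line to a finite morphism of their normal compactifications, sending boundary to boundary. This gives $\widetilde X\to\widetilde X'$. Gluing it near the cusps with $X^{\circ}\to X'^{\circ}$ gives a finite morphism $X\to X'$.

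The composition relations, and equivariance under the groupoid $I$, hold on the non-cuspidal part in characteristic zero. This part is scheme-theoretically dense, both over $U$ and over $I$, so they hold everywhere. In particular the $w_d$, which have finite order, are automorphisms. We conclude by the descent of Proposition \ref{schemes}.
\end{proof}

This completes the proof of Theorem \ref{D}.

\begin{rem}
Suppose that, locally on $S$, the integer $N$ has an invertible divisor $M\geq3$. This holds over any base if $N$ is divisible by two coprime integers at least $3$. Then the stacks $\cX_G(N,\Gamma_0(m))$ are already schemes, by Corollary \ref{cusps}(b). In the universal case, $D_{d,1}$ is then a finite morphism from a Cohen--Macaulay scheme to a regular scheme of the same dimension, so it is locally free. For primes $q\nmid N$, the formula $T_q=(D_{q,1})_*D_{1,1}^*$ thus defines Hecke operators on Picard functors, including in characteristic dividing $N$. We do not claim that the degeneracy maps of the schemes $X_G(N,\Gamma_0(m))$ are flat without this assumption.
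\end{rem}

\end{document}
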